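\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\Gamma_d(q)}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}{Definition}

\title[Graph automatic solvable groups]{Polycyclic groups are graph automatic, and higher rank lamplighter groups are graph biautomatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated group is graph automatic if it is virtually solvable and linear over a number field, if it is the group of $S$-integral points of a solvable algebraic group over a global function field, or if it is metabelian of Krull dimension at most one. This covers the higher rank lamplighter groups, all polycyclic groups and all finitely generated nilpotent groups. We also show that the higher rank lamplighter groups are graph biautomatic.
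\end{abstract}

\maketitle

\section{Introduction}

An automatic structure \cite{WordProc} lets one compute in an infinite group using only finite state machines. Solvable groups rarely have one: an automatic nilpotent group, for instance, must be virtually abelian. Kharlampovich, Khoussainov and Miasnikov \cite{KKM} obtained the larger class of {\em (Cayley) graph automatic groups} by allowing normal forms to be written in an arbitrary finite alphabet. If one normal form serves for multiplication on both sides, the group is {\em graph biautomatic}. This is a strictly stronger property \cite{MS}.

Solvable groups have been shown to be graph automatic one family at a time. The examples in \cite{KKM} include finitely generated nilpotent groups of class two, full triangular and unitriangular groups over $\Z$, the groups $\Z^n\rtimes\Z$ and $BS(1,n)$, and the lamplighter groups. B\'erub\'e, Palnitkar and Taback \cite{BPT} added the higher rank lamplighter groups, or Diestel-Leader groups, $\GG$. Whether every finitely generated nilpotent group is graph automatic was left open in \cite{KKM}, even for free nilpotent groups of class three. The closest general results we know are due to Berdinsky, Elder and Kruengthomya \cite{BEK}. They give every finitely generated subgroup of $GL_n(\Q)$ a normal form on which automata perform multiplication, but which need not be regular. They also give every finitely generated nilpotent group a regular normal form on which multiplication takes polynomial time.

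Our main results are as follows.

\begin{theorem}\label{thm:main}
A finitely generated group $G$ is graph automatic in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is a virtually solvable group of matrices over a number field.
\item[(b)] $G=\bG\cap GL_n(\OO_S)$, where $\OO_S$ is a ring of $S$-integers in a global function field and $\bG$ is a solvable algebraic subgroup of $GL_n$.
\item[(c)] $G$ is metabelian of Krull dimension at most one.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:bi}
For every $d\geq2$ and every coefficient ring, the Diestel-Leader group $\GG$ is graph biautomatic.
\end{theorem}

The condition in (c) means that the ring $\Z[G/G']/\operatorname{Ann}(G')$ has Krull dimension at most one; compare \cite{J}. It holds for $\GG$, so each of the two theorems contains the main theorem of \cite{BPT}. Virtually polycyclic groups are linear over $\Z$ by the Auslander--Swan theorem \cite[Chapter 5]{Segal}. Hence they are all graph automatic, which answers the question from \cite{KKM}. We do not decide the case of arbitrary solvable matrix groups over function fields, nor that of metabelian groups of higher dimension such as $\Z_2\wr\Z^2$.

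Theorem \ref{thm:bi} is proved in Sections \ref{sec:nf} and \ref{sec:mult}. As in \cite{BPT} we use partial fractions, but we spread the expansion along a path joining the two places where left and right multiplication act. Theorem \ref{thm:main} occupies Sections \ref{sec:aut1}--\ref{sec:proof}. The starting point, as in \cite{BEK}, is that automata can multiply by a fixed matrix. This gives a free action of $G$ on a regular language, but the orbits need not be regular. We cut all the orbits into pieces and reassemble the pieces into a single orbit. Each seam is wide enough that a long computation can be carried out, a few steps at a time, as one crosses it.

\section{Diestel-Leader Groups and Rings of $S$-integers}
\label{sec:DL}

Let $\LL_q$ be a commutative ring with $q$ elements, containing elements $l_1,\dots,l_{d-1}$ whose pairwise differences are units. Put
$$\RR=\LL_q[t,(t+l_1)^{-1},\dots,(t+l_{d-1})^{-1}],$$
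and call the products $\prod_v(t+l_v)^{m_v}$, with $m_v\in\Z$, {\em monomials}. The group $\GG$ of Bartholdi, Neuhauser and Woess \cite{BNW} consists of the matrices
$$(a,f)=\begin{pmatrix}a&f\\0&1\end{pmatrix},\qquad a\text{ a monomial},\quad f\in\RR.$$
Set $y_v=(t+l_v)^{-1}$ for $v<d$, and $y_d=t$.

\begin{lemma}[Decomposition Lemma \cite{STW}; see \cite{BPT}]\label{lemma:decomp}
Each $f\in\RR$ is uniquely a sum $c+f^{(1)}+\dots+f^{(d)}$ with $c\in\LL_q$ and $f^{(v)}\in y_v\LL_q[y_v]$.
\end{lemma}

Expand $f$ as a Laurent series in $y_v^{-1}$, and let $\deg_vf$ be the largest exponent of $y_v$ which occurs, with $\deg_v0=-\infty$. The leading coefficient of a monomial is a unit, and $\deg_wy_v\le0$ for $w\ne v$. Together with Lemma \ref{lemma:decomp} this gives the following.
\begin{itemize}
\item We have $\deg_v(f+f')\le\max(\deg_vf,\deg_vf')$. Also $\deg_v(ff')\le\deg_vf+\deg_vf'$, with equality when $f'$ is a monomial.
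\item The map $a\mapsto(\deg_va)_v$ identifies the monomials with the vectors in $\Z^d$ of sum zero.
\item We have $\deg_v(f-f^{(v)})\le0$, and $\deg_wf^{(v)}\le0$ for $w\neq v$.
\item The set $E_C=\{f:\deg_vf\le C\text{ for all }v\}$ is finite, and $f\in\LL_q[y_v]$ if and only if $\deg_wf\le0$ for all $w\ne v$.
\end{itemize}

Now let $K$ be a global field and $S$ a finite nonempty set of places containing the archimedean ones. For number fields we take absolute values extending the usual ones on $\Q$. We need three standard facts about the ring $\OO_S$ of $S$-integers.
\begin{itemize}
\item The function $|x|=\max_{v\in S}|x|_v$ is subadditive and submultiplicative. It is at least $1$ on nonzero elements, and its sublevel sets are finite. Nonzero ideals have finite index.
\item The integral closure of $\OO_S$ in a finite extension of $K$ is a ring of the same kind, and is a finitely generated $\OO_S$-module.
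\item Unless $K$ is a function field and $|S|=1$, the ring $\OO_S$ is a finitely generated module over $\Z[\eta^{\pm1}]$ for some unit $\eta$. In a number field, take $\eta$ with $|\eta|_v\geq2$ at every finite $v\in S$. In a function field, take $\eta$ with a zero or pole at every $v\in S$.
\end{itemize}

\section{Graph Automatic Groups}
\label{sec:automatic}

The {\em convolution} of a tuple of strings is obtained by writing them in parallel rows and padding the shorter ones. A relation is {\em regular} if the convolutions of its tuples form a regular language, and a function is regular if its graph is. We use constantly that a relation defined from regular relations by a first order formula is regular \cite{KN,KKM}. In particular, the shortlex least representatives of a regular equivalence relation form a regular language.

\begin{defn}[\cite{KKM}]
A finitely generated group $G$ is {\em graph automatic} if it can be identified with a regular language so that $g\mapsto gs$ is regular for each generator $s$. It is {\em graph biautomatic} if this can be done so that the maps $g\mapsto sg$ are regular too.
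\end{defn}

A group with a graph automatic subgroup of finite index is graph automatic \cite[Theorem 10.1]{KKM}.

\begin{defn}[base]
Let $R$ be a nonzero commutative ring with a function $|\cdot|$ whose sublevel sets are finite, such that $|0|=0$, $|x|\ge1$ for $x\ne0$, and $|x\pm y|\le|x|+|y|$. An element $\pi$ is a {\em base} for $R$ if $R/\pi R$ is finite and $|\pi x|\geq2|x|$ for all $x$.
\end{defn}

Any $\pi\in\OO_S$ with $|\pi|_v\ge2$ for all $v\in S$ is a base. So is the variable in a polynomial ring $\Z_e[\pi]$, where $\Z_e=\Z/e\Z$ and $|x|=2^{\deg x}$. Given a base, fix a set $\mathcal D\ni0,1$ of representatives for $R/\pi R$. Let $[x]_i$ be the unique sum $\sum_{n<i}d_n\pi^n$, with $d_n\in\mathcal D$, which is congruent to $x$ modulo $\pi^i$. We apply this notation entrywise to vectors and matrices. The next lemma is the usual bounded carry argument for numeration systems; compare \cite{Fr}.

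\begin{lemma}[Carry Lemma]\label{lemma:carry}
A ring $R$ with a base $\pi$ can be identified with a regular language so that the following hold. Here $i$ is written in unary, and $\lambda:R^a\to R^b$ is any fixed additive map commuting with multiplication by $\pi$.
\begin{enumerate}
\item Addition, the map $\lambda$, and the relations $x=\pi^i$, $x\in\pi^iR$ and $y=[x]_i$ are regular.
\item The vectors $c$ and $c'$ defined by
$$\lambda([x]_i)=[\lambda(x)]_i+\pi^ic,\qquad [x]_{i+1}=[x]_i+\pi^ic'$$
take finitely many values and are regular functions of $(x,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\max_{d\in\mathcal D}|d|$. If $x=d+\pi x'$ then $|x'|\le(|x|+M)/2$. By iteration, each $x$ is a finite sum $\sum e_n\pi^n$ with $|e_n|\le M+1$. Thus it is represented by a string over a finite alphabet.

Suppose that $\sum_{n<i}z_n\pi^n\in\pi^iR$ and $|z_n|\le M'$. For $n\le i$ we can write $\sum_{m<n}z_m\pi^m=\pi^nc_n$. Then $\pi c_{n+1}=c_n+z_n$, so $|c_n|\le M'$ by induction. An automaton which stores the carry $c_n$ can therefore decide whether $\sum z_n\pi^n=0$. It follows that equality, addition and $\lambda$ are regular on representing strings. The other relations in (1) are first order definable from these and from the sets of strings which equal $0^i1$, begin with $0^i$, or lie in $\mathcal D^i$. Now keep only shortlex least representatives.

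In (2), the entries of $c$ are carries and those of $c'$ are digits, so there are finitely many values. For each value, the defining equation is regular by (1).
\end{proof}

\section{A regular language of normal forms}
\label{sec:nf}

In this section and the next we work in $\GG$. For a monomial $a$, put
$$n_v=\deg_va-\min_w\deg_wa,\qquad n=\max_vn_v.$$
The tuples $(n_v)$ which arise are those with minimum $0$ and sum divisible by $d$, and the tuple determines $a$. For $i\geq0$ let
$$D_v(i)=\min(n_v,i)-\frac1d\sum_{w=1}^d\min(n_w,i).$$
This parametrizes a tropical line segment in the sense of \cite{DS}. We have $D_v(0)=0$, and $D_v(i)=\deg_va$ for $i\ge n$. Each step changes $D_v$ by at most $1$, and
\begin{equation}\label{eqn:peak}
D_v\text{ is nondecreasing on }[0,n_v]\text{ and nonincreasing on }[n_v,\infty).
\end{equation}
Let $a_i$ be the monomial with $\deg_va_i=\lfloor D_v(i)\rfloor$ for $v<d$. Then $a_0=1$, $a_n=a$, and $|\deg_va_i-D_v(i)|\le d$ for every $v$.

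\begin{lemma}\label{lemma:expand}
For every monomial $a$, each $f\in\RR$ can be written as
\begin{equation}\label{eqn:nf}
f=\sum_{i=0}^nc_ia_i+\sum_{v=1}^da_{n_v}P_v,\qquad c_i\in E_{2d+1},\quad P_v\in\LL_q[y_v].
\end{equation}
\end{lemma}

\begin{proof}
Take $P_v=(f/a_{n_v})^{(v)}$ and $f_0=f-\sum_va_{n_v}P_v$. By \eqref{eqn:peak}, the bound
\begin{equation}\label{eqn:remainder}
\deg_vf_i\le D_v(\max(i,n_v))+d+1\qquad\text{for all }v
\end{equation}
holds when $i=0$. Suppose it holds for some $i<n$, and set
$$c_i=\sum_{v\,:\,n_v\le i}(f_i/a_i)^{(v)},\qquad f_{i+1}=f_i-c_ia_i.$$
Then $c_i\in E_{2d+1}$. If $n_v\le i$, then $\deg_vf_{i+1}\le\deg_va_i\le D_v(i+1)+d+1$. If $n_v>i$, then $\deg_v(c_ia_i)\le\deg_va_i\le D_v(n_v)+d$. So \eqref{eqn:remainder} holds for $i+1$. Finally take $c_n=f_n/a_n$, which lies in $E_{2d+1}$ by \eqref{eqn:remainder}.
\end{proof}

A {\em name} for $(a,f)$ is the convolution of the numbers $n_v$ in unary, the word $c_0\cdots c_n$, and the coefficient strings of the $P_v$, taken from any expression \eqref{eqn:nf}. The names form a regular language. The normal form of a group element is its shortlex least name. Proposition \ref{prop:mult} below shows that naming the same element is a regular relation, so the normal forms are a regular language as well.

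\section{Multiplier languages}
\label{sec:mult}

Since $(a,f)(s,b)=(sa,f+ab)$ and $(s,b)(a,f)=(sa,sf+b)$, the following proposition covers equality and multiplication on both sides. It therefore proves Theorem \ref{thm:bi}.

\begin{prop}\label{prop:mult}
Fix a monomial $s$ and elements $\lambda,b,b'\in\RR$. The set of pairs of names for elements $(a,f)$ and $(a',f')$ with $a'=sa$ and $f'=\lambda f+b+ab'$ is regular.
\end{prop}

\begin{proof}
Primes refer to the second name. The equation $a'=sa$ says that $n_v'-n_v-\deg_vs$ is independent of $v$. Both tuples have minimum $0$, so this leaves finitely many possibilities for $(n_v'-n_v)_v$ and is a regular condition. Assume it from now on.

The ratios $a_i'/a_i$ and $\lambda_v=a'_{n_v'}/a_{n_v}$ then lie in a fixed finite set. The ratio $a_{i+1}/a_i$ depends only on the set $\{w:i<n_w\}$ and on $\sum_w\min(n_w,i)$ modulo $d$, and likewise for $a'$. Hence an automaton reading the two names can keep track of all these ratios. With $N=\max(n,n')$ we have
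\begin{equation}\label{eqn:difference}
\lambda f+b+ab'-f'=\sum_{i=0}^Ne_ia_i+\sum_va_{n_v}z_v,\qquad z_v=\lambda P_v-\lambda_vP_v'.
\end{equation}
Here $e_i=\lambda c_i-c_i'a_i'/a_i$, with missing coefficients read as zero, and with $b$ added at $i=0$ and $b'$ added at $i=n$. So $e_i$ lies in a fixed finite set and is known to the automaton at position $i$.

For $w\ne v$ the degree $\deg_wz_v$ is bounded above. By \eqref{eqn:peak}, every term on the right of \eqref{eqn:difference} other than $a_{n_v}z_v$ therefore has $\deg_v$ at most $D_v(n_v)$ plus a constant. If the sum vanishes, $\deg_vz_v$ is thus bounded above too, and $z_v$ lies in a fixed finite set. The automaton guesses its value. To check the guess, multiply the equation $z_v=\lambda P_v-\lambda_vP_v'$ by a monomial which carries $z_v$, $\lambda$ and $\lambda_v$ into $\LL_q[y_v]$. The result is a linear equation in $P_v$ and $P'_v$ with fixed polynomial coefficients, which is a regular condition on their coefficient strings.

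After adding $z_v$ to $e_{n_v}$ for each $v$, it remains to test whether $\sum_ie_ia_i=0$. If this holds, then
$$\Delta_i:=a_i^{-1}\sum_{j\le i}e_ja_j=-a_i^{-1}\sum_{j>i}e_ja_j.$$
By \eqref{eqn:peak}, the first expression bounds $\deg_v\Delta_i$ from above when $i\le n_v$, and the second does so when $i\geq n_v$. So every $\Delta_i$ lies in a fixed finite set $E_C$. The automaton computes $\Delta_{i+1}=(a_i/a_{i+1})\Delta_i+e_{i+1}$, rejects if this leaves $E_C$, and accepts if $\Delta_N=0$.
\end{proof}

\section{Construction of automata I}
\label{sec:aut1}

We now develop the method for merging orbits. Fix a group $G$ with a finite symmetric generating set, a homomorphism $h:G\to\Z^k$, and an integer $\ell\geq2$. Let $\|\cdot\|$ be the maximum norm on $\Z^k$. Integers are encoded by Lemma \ref{lemma:carry} with base $\ell$, so addition and order are regular. The letter $r$ always denotes a power of $\ell$. A family indexed by $r$ is called regular if it is regular with $r$ as an extra argument.

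\subsection{Slow maps.}

\begin{defn}[automatic $G$-set]
An {\em automatic $G$-set} is a regular language $X$ with a free right action of $G$ by regular maps, and a regular {\em height} $h:X\to\Z^k$ satisfying $h(xg)=h(x)+h(g)$. We write $X_r=\{x:\|h(x)\|\le r\}$. A {\em symmetry} of $X$ is a bijection which commutes with $G$ and preserves height.
\end{defn}

\begin{defn}[slow family]
A {\em deformation} of $X$ consists of an integer $c\ge1$ and injective maps $\phi_{r,s}$, for $0\le s\le cr$, from $X_r$ to strings over a finite alphabet, such that the sets
\begin{gather*}
\{(r,s,\phi_{r,s}(x),h(x)):x\in X_r\},\\
\{(r,s,\phi_{r,s}(x),\phi_{r,s+1}(x)):x\in X_r,\ s<cr\},\\
\{(r,s,\phi_{r,s}(x),\phi_{r,s}(xg)):x,\,xg\in X_r\}
\end{gather*}
are regular, the last for each generator $g$. A family of maps $\phi=(\phi_r)$ is {\em slow} if some deformation has $\phi_{r,0}(x)=x$ and $\phi_{r,cr}(x)=\phi_r(x)$ for all $x\in X_r$.
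\end{defn}

\begin{defn}[testable family]
Let $F=\{0,1,2,3,4\}$. A family of $G$-invariant sets $T_r\subseteq X$ is {\em testable} if, for each $3$-cycle $\gamma$ of $F$, the following family of symmetries of $X\times F$ is slow: send $(x,b)$ to $(x,\gamma b)$ if $x\in T_r$, and fix it otherwise.
\end{defn}

The next lemma borrows two devices from complexity theory. One is to run a computation, use its result and then run it backwards, as in reversible and catalytic computation \cite{Ben,BCKLS}. The other is Barrington's use of commutators to compute conjunctions \cite{Bar}.

\begin{lemma}\label{lemma:rules}
Let $\phi$ be a slow family on $X$.
\begin{enumerate}
\item If $\theta$ is a regular family of maps with $\theta_r$ injective on $\phi_r(X_r)$, then $\theta\phi$ is slow.
\item A family $\alpha$ of symmetries is slow if and only if $\phi\alpha$ is. Hence slow families of symmetries form a group, and $\alpha$ is slow whenever $\phi\alpha\phi^{-1}$ is regular.
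\item A family $T_r$ of invariant sets is testable if the family $\phi_r(T_r\cap X_r)$ is regular. The intersection of two testable families is testable.
\end{enumerate}
\end{lemma}

\begin{proof}
Deformations can be reversed, concatenated, and extended by steps which do nothing. For (1), append one step which applies $\theta$. For (2), precomposing a deformation with $\alpha$ does not change the three sets in its definition. So there is a deformation from $\alpha$ to $\phi\alpha$. The remaining claims in (2) follow from this and (1).

The first claim in (3) follows from (2) applied to $X\times F$. For the second, apply $\gamma$ on $T_r$ and $\gamma'$ on $T_r'$. The commutator of these two symmetries applies $[\gamma,\gamma']$ on $T_r\cap T_r'$ and does nothing elsewhere. Every $3$-cycle of $F$ is a commutator of two $3$-cycles.
\end{proof}

\subsection{Gluing orbits together.}

\begin{lemma}[Gluing Lemma]\label{lemma:glue}
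Let $Y$ be a nonempty automatic $G$-set and $B>1$ a power of $\ell$. Let $f_r:Y\to Y$ be a slow family of $G$-equivariant maps with $\|h(f_r(y))\|\le Br/4$ for $y\in Y_r$. Suppose that for every power $r$ of $B$ and all $y,y'\in Y_r$, some composition $f_{B^ir}\cdots f_{Br}f_r$ sends $y$ and $y'$ into the same orbit. Then $G$ is graph automatic.
\end{lemma}

\begin{proof}
Choose a power $r_0$ of $B$ with $\|h(g)\|\le r_0/4$ for all generators $g$, and let $r$ range over $r_0,Br_0,B^2r_0,\dots$. Let $Z$ be the direct limit of the injections $f_r:Y_r\to Y_{Br}$. Given $z\in Z$ and $g\in G$, for large $r$ the representative $y\in Y_r$ of $z$ has $\|h(y)\|\le r/4$, and so $yg\in Y_r$. This defines an action of $G$ on $Z$. It is free because the action on $Y$ is free, and it is transitive by hypothesis. So we may identify $Z$ with $G$.

Let $\phi_{r,s}$ be a deformation showing that $f$ is slow. Call the triple $(r,s,\phi_{r,s}(y))$ a name for the image of $y\in Y_r$ in $Z$. Two kinds of regular {\em moves} preserve the element named:
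\begin{itemize}
\item changing $s$ by one, while keeping $r$ and $y$;
\item passing between $(r,cr,f_r(y))$ and $(Br,0,f_r(y))$.
\end{itemize}
For a generator $g$, replacing $y$ by $yg$ when both lie in $Y_r$ is also a regular relation on names. Call it a {\em $g$-step}.

To define the normal form of $z$, take the least $r$ for which $z$ has a representative $y\in Y_r$, and use the name with
$$s=c\max(0,\,2\|h(y)\|-r).$$
This condition on $s$ is regular. Minimality of $r$ says that $r=r_0$ or $y\notin f_{r/B}(Y_{r/B})$. The excluded elements $y$ form a regular family. They have $s=0$, so they appear unchanged in their names. Hence the normal forms are a regular language.

We claim that the normal forms of $z$ and $zg$ are joined by one $g$-step and a bounded number of moves. Let them come from $y\in Y_r$ and $y'\in Y_{r'}$. After possibly exchanging the two elements and inverting $g$, we have $r\le r'$. If $yg\in Y_r$, then $r'=r$ and $y'=yg$, and the two values of $s$ differ by a bounded amount.

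Otherwise $\|h(y)\|$ is within a constant of $r$, so $s$ is within a constant of $cr$. Boundedly many moves then lead to $(Br,0,f_r(y))$, and a $g$-step leads on to $(Br,0,f_r(y)g)$. Since $\|h(f_r(y)g)\|\le Br/2$, this is the normal form of $zg$ unless $r'=r$. In that last case $f_r(y')=f_r(y)g$. Moreover $y'g^{-1}\notin Y_r$, since otherwise injectivity of $f_r$ on $Y_r$ would give $y'=yg$. So the normal form of $zg$ is also within boundedly many moves of $(Br,0,f_r(y'))$.

This proves the claim. Conversely, any chain of moves and one $g$-step multiplies the element named by $g$. So the multiplier relation is first order definable from regular relations.
\end{proof}

\subsection{Searching for a given orbit.}

\begin{prop}\label{prop:search}
Let $X$ be an automatic $G$-set and $O\subseteq X$ an orbit. Suppose we are given:
\begin{enumerate}
\item[(A)] a regular bijection $\tau$ of $X$, commuting with $G$, such that $\tau O=O$ and $h(\tau x)=h(x)+m_0$ for a fixed $m_0\ne0$;
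\item[(B)] a finite set $\Sigma=\Sigma^{-1}$ of symmetries, each slow as a constant family, which generate a group acting transitively on the set of orbits;
\item[(C)] a testable family $T_r\supseteq O$ and a positive integer $C$ with the following property. If $w$ is a product of at most $n$ elements of $\Sigma\cup\{\tau\}$ and $wO\ne O$, then $wO\cap T_{\ell^j}=\emptyset$ for all $j\ge C(n+1)$.
\end{enumerate}
Then $G$ is graph automatic.
\end{prop}

\begin{proof}
We construct maps $f_r$ for the Gluing Lemma which search through the orbits until they find $O$. The search uses a counter, which must afterwards be erased. Erasing is made injective by recording the lost information in the height.

Choose a power $B$ of $\ell$ with $B\ge|\Sigma|+2$ and $B\geq400\|m_0\|$. List the elements of $\Sigma\cup\{1\}$, with repetitions, as $\sigma_0,\dots,\sigma_{B-1}$, where $\sigma_0=\sigma_{B-1}=1$. For $n>0$ with base $B$ expansion $\sum d_iB^i$, put $p(n)=\sigma_{d_0}\sigma_{d_1}\cdots$. For $n\le0$ put $p(n)=1$. Each element of $\langle\Sigma\rangle$ equals $p(n)$ for arbitrarily large $n$. For $n\geq0$ we have
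$$p(n+1)p(n)^{-1}=\sigma_{d+1}\sigma_d^{-1},$$
where $d$ is the lowest digit of $n$ other than $B-1$. This digit is a regular function of $n$.

Let $Y=X\times F\times\{\uparrow,\downarrow\}\times\Z$, with the action and height taken from $X$. We call the last three coordinates the {\em label}. Define $f_r(x,b,\epsilon,n)$ in two stages. First apply the cycle $0\mapsto1\mapsto2\mapsto0$ to $b$ if $x\in T_r$, but omit this stage when $\epsilon={\uparrow}$ and $n<0$. Then, using the new value of $b$, output
$$(\tau^{3ir}\sigma x,\ 0,\ \epsilon',\ n')$$
as specified below, where $M=101C$.
$$
\begin{array}{c|l|c|c|c}
\text{row}&\text{case}&\sigma&(\epsilon',n')&i\\ \hline
1&\epsilon={\uparrow},\ b=0&p(n+1)p(n)^{-1}&(\uparrow,n+1)&0\\
2&\epsilon={\uparrow},\ b\ne0&1&(\downarrow,n)&*\\
3&\epsilon={\downarrow},\ n\ne0&1&(\downarrow,n-\sgn n)&*\\
4&\epsilon={\downarrow},\ n=0,\ b=1&1&(\downarrow,0)&0\\
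5&\epsilon={\downarrow},\ n=0,\ b\ne1&1&(\uparrow,-Mr)&*
\end{array}
$$
An asterisk stands for the position, from $1$ to $30$, of the triple $(b,\epsilon,\sgn n)$ in a fixed list of all such triples. The map $f_r$ is equivariant, and on $Y_r$ it produces heights of norm at most $r+90r\|m_0\|\le Br/4$.

\smallskip
{\em The family $f$ is slow.} Finitely many deformations which leave a coordinate unchanged can be combined by cases, according to a regular partition of its values. So the first stage is a slow family of symmetries, and so is the map which applies $\sigma$ and keeps the label. Let $\alpha$ be their composition. The maps which replace $x$ by $\tau^{\min(s,3ir)}x$, for $0\le s\le90r$, form a deformation, because the original height is recovered by subtracting $\min(s,3ir)m_0$. Let $\psi$ be the family at which it ends.

Then $f=\theta\psi\alpha$, where $\theta$ is the regular change of label. For $x\in X_r$ the height of $\tau^{3ir}x$ determines $i$, and the table shows that $(i,\epsilon',n')$ determines $(b,\epsilon,n)$. So $\theta_r$ is injective on $\psi_r(Y_r)$, and $f$ is slow by Lemma \ref{lemma:rules}.

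\smallskip
{\em All trajectories merge.} Apply $f_r,f_{Br},\dots$ in turn to a point of $Y$. We show that it eventually stays in the orbit $O\times\{(0,\downarrow,0)\}$. Every step after the first begins with $b=0$, so the new value of $b$ is $1$ if the test is performed and passed, and $0$ otherwise.

A run of row 1 which starts at counter $n$ in the orbit $O'$ visits the orbits $p(n')p(n)^{-1}O'$ for $n'\ge n$. It must end, at the latest when it reaches $O$ with $n'\geq0$. Rows 2 and 3 then lead to $(\downarrow,0)$. If row 4 is eventually used forever, then a fixed orbit lies in $T_r$ for arbitrarily large $r$, and by (B) and (C) this orbit is $O$. It therefore suffices to show that row 5 is used only finitely often.

By (B), the initial orbit has the form $wO$ for a word $w$ of some length $n_0$. The step with index $r$ adds at most $92r$ letters to this word. Suppose row 5 is used at index $r$. The resulting orbit is $wO$ with $|w|\le n_0+100r$. In the run of row 1 which follows, the counter reaches a value $n\geq0$ at an index $\ell^j$ with $j\ge Mr+n$, and the orbit is then $p(n)wO$. Once $r$ is large enough,
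$$Mr+n\ \ge\ C\bigl(n_0+100r+\log_2(n+1)+2\bigr)\qquad\text{for all }n\geq0.$$
By (C), this run can end only at $O$. Rows 2, 3 and 4 preserve $O$, and $O$ passes every test, so row 5 is never used again. The Gluing Lemma now applies.
\end{proof}

\section{Construction of automata II}
\label{sec:aut2}

We now verify (A), (B) and (C) for triangular groups. Assume that $h:G\to\Z^k$ is onto and $k\geq1$.

\subsection{Adapted representations.}
Let $g_0\in G$ satisfy $h(g_0)\ne0$. An upper triangular representation $\rho$ of $G$ is {\em adapted} to $g_0$ if the diagonal part of $\rho(g)$ is $\delta(h(g))$ for a homomorphism $\delta$ on $\Z^k$, and $\rho(g_0)$ commutes with $\delta(\Z^k)$. Direct sums and Kronecker products of adapted representations are adapted. If $\rho$ has degree $n$ over a ring $R$, then $G$ acts on the set $U_n(R)$ of upper unitriangular matrices by
\begin{equation}\label{eqn:action}
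u\cdot g=\delta(h(g))^{-1}\,u\,\rho(g).
\end{equation}
This is the restriction of an $R$-linear action on all matrices, and it is compatible with Kronecker products.

\begin{lemma}\label{lemma:adapt}
Let $R_1,\dots,R_p$ be rings with fraction field $K$. Let $\rho_i$ be an upper triangular representation of $G$ over $K$ whose diagonal characters factor through $h$ and take values in $R_i^\times$. Suppose that the quotient of any two distinct diagonal characters of $\rho_i$ has infinite image. Then there is one $g_0$ such that each $\rho_i$ is conjugate over $K$ to a representation over $R_i$ adapted to $g_0$.
\end{lemma}

\begin{proof}
The group $\Z^k$ is not a finite union of subgroups of infinite index. So we can choose $g_0$ with $h(g_0)\neq0$ on which distinct diagonal characters of each $\rho_i$ take distinct values. Conjugate by upper elementary matrices, working outwards from the diagonal, to clear every entry of $\rho_i(g_0)$ whose row and column have different diagonal entries. This makes $\rho_i$ adapted. Conjugation by $\operatorname{diag}(c^{n-1},\dots,c,1)$, for suitable $c\in R_i$, then clears the denominators of the generators.
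\end{proof}

Let $R_0$ be a ring of $S$-integers in a global field $K_0$, and let $R$ be its integral closure in a finite extension $K$. Let $\pi\in R_0$ be a base for $R$. Let $R_1,\dots,R_p\subseteq R$ be rings of $S$-integers in subfields of $K$, for various sets $S$, with bases $\pi_i\in R^\times\pi$. We assume that each of $R,R_1,\dots,R_p$ is a finitely generated module over $\Z[\eta^{\pm1}]$ for one of its units $\eta$. Each ring is encoded using its own base. The inclusions $R_i\to R$ need not be regular.

\begin{prop}\label{prop:criterion}
Let $\rho_i:G\to GL_{n_i}(R_i)$ be adapted to $g_0$, and suppose that $\rho=\bigoplus\rho_i$ is faithful. Let $W$ be a regular $G$-invariant subset of $\Z^k\times\prod U_{n_i}(R_i)$ containing $(0,1,\dots,1)$, where $G$ acts on $\Z^k$ by translation through $h$. Let $\mu$ be a nonzero element of $\bigcap R_i$. Suppose that $u=\bigoplus u_i$ belongs to $\rho(\ker h)$ whenever
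\begin{itemize}
\item $(0,u_1,\dots,u_p)\in W$, and $u_i\equiv1\pmod{\mu R_i}$ for all $i$; and
\item $u$ lies in both the $K_0$-linear span and the Zariski closure of $\rho(G)$.
\end{itemize}
Then $G$ is graph automatic.
\end{prop}

The proof takes up the rest of this section.

\subsection{The $G$-set and the orbit.}
Consider the orbit of $(0,1,\dots,1)$ in $\Z^k\times\prod U_{n_i}(R_i/\mu R_i)$. It is invariant under translation by a finite index subgroup of $\Z^k$, so its preimage in $\Z^k\times\prod U_{n_i}(R_i)$ is regular. Replace $W$ by its intersection with this preimage. Every point of $W$ of height zero can now be moved by $\ker h$ to one satisfying the congruences. Since the span and the Zariski closure are invariant under right multiplication by $\rho(G)$, the hypothesis now holds with the congruences omitted.

Choose $D\geq1$ so that the Zariski closure of $\rho(G)$ in the space of matrices is defined by polynomials over $K$ of degree at most $D$. Form the following list of adapted representations, keeping repeated entries separate:
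\begin{itemize}
\item each $\rho_i$, over $R_i$;
\item a second copy $\rho_i'$ of each $\rho_i$, over $R$;
\item $\theta=1\oplus\rho$, and $\theta_e=\theta^{\otimes e}$ for $0\le e\le D$, over $R$.
\end{itemize}
A point of $X$ consists of a height $m\in\Z^k$ and two matrices $u_\omega$ and $A_\omega$ for each $\omega$ in the list. Both have the size and coefficient ring of $\omega$. The first is upper unitriangular and the second is any upper triangular matrix. An element $g$ adds $h(g)$ to $m$, acts on $u_\omega$ by \eqref{eqn:action}, and multiplies $A_\omega$ on the right by $\omega(g)$.

Put $x_\omega=\delta_\omega(m)u_\omega$, where $\delta_\omega$ gives the diagonal of $\omega$. Then $g$ sends $x_\omega$ to $x_\omega\,\omega(g)$. Since $\rho$ is faithful, the action is free, and $X$ is an automatic $G$-set by the Carry Lemma.

Let $O$ be the orbit of the point with $m=0$ and all matrices equal to the identity. The following conditions are $G$-invariant and hold on $O$.
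\begin{enumerate}
\item[(i)] We have $(m,u_{\rho_1},\dots,u_{\rho_p})\in W$ and $u_\theta=1\oplus\bigoplus_iu_{\rho_i'}$, and $A_{\theta_D}$ lies in the $K_0$-span of $\theta_D(G)$.
\item[(ii)] $A_\omega=x_\omega$ for every $\omega$.
\item[(iii)] $u_{\rho_i'}=u_{\rho_i}\otimes u_{\theta_0}$ for all $i$, and $u_{\theta_{e+1}}=u_\theta\otimes u_{\theta_e}$ for $0\le e<D$.
\end{enumerate}
Here $u_{\theta_0}$ is the $1\times1$ identity matrix.

These conditions characterize $O$. To see this it suffices to consider a point with $m=0$. With $u=\bigoplus u_{\rho_i}$, they give that $(1\oplus u)^{\otimes D}$ is a $K_0$-linear combination of matrices $(1\oplus\rho(g))^{\otimes D}$. Every polynomial of degree at most $D$ in the entries of $u$ is a linear function of $(1\oplus u)^{\otimes D}$. So $u$ lies in the span and the Zariski closure of $\rho(G)$. By hypothesis $u=\rho(g)$ for some $g\in\ker h$, and then $u_\omega=A_\omega=\omega(g)$ for all $\omega$.

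Define $\tau$ by adding $h(g_0)$ to $m$ and multiplying each $x_\omega$ and $A_\omega$ on the left by $\omega(g_0)$. As $\omega$ is adapted, this multiplies $u_\omega$ on the left by the fixed matrix $\delta_\omega(h(g_0))^{-1}\omega(g_0)$. So $\tau$ is regular, and (A) holds.

\subsection{Construction of the symmetries.}
Fix $\omega$ and drop it from the notation. Write $u_i$, $x_i$ and $A_i$ for rows, and $\chi_i$ for the $i$th diagonal entry of $\delta$, so that $x_i=\chi_i(m)u_i$.

For any $i$ and $j$, the map
\begin{equation}\label{eqn:twist}
A_i\longmapsto\widetilde A_i=\chi_j(m)^{-1}A_i,
\end{equation}
which leaves all other data alone, is slow. Indeed, let $m_s$ be obtained by truncating each coordinate of $m$ to the interval $[-s,s]$. At time $s\in[0,r]$, record $\chi_j(m_s)^{-1}A_i$ in place of $A_i$. The set of records is $X_r$ at all times. Changing $s$ by one, or applying a generator, changes $m_s$ by a bounded vector which is a regular function of $(m,s)$. The recorded row is therefore transformed by one of finitely many linear maps, chosen in a regular way.

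Choose a unit $\eta$ of the ring of $\omega$ and a finite set of generators $c$ for this ring as a $\Z[\eta^{\pm1}]$-module. Let $\Sigma$ consist of the following symmetries and their inverses, for all $\omega$:
\begin{enumerate}
\item multiply $A_i$ by $\eta$;
\item add $cx_j$ to $A_i$, where $j\ge i$;
\item add $A_i$ to $x_i$ if the diagonal entry of the row $A_i$ is zero, and otherwise do nothing.
\end{enumerate}
The first is regular. After the recoding \eqref{eqn:twist}, the second adds $cu_j$ to $\widetilde A_i$. After the same recoding with $j=i$, the third adds $\widetilde A_i$ to $u_i$ when the diagonal entry is zero. So all three are slow by Lemma \ref{lemma:rules}.

Using (1) and (2), we can add any multiple of $x_j$ to $A_i$ for $j\geq i$. Since $x$ is invertible and triangular, this changes $A$ into any upper triangular matrix. Using (3) as well, we can change $x$ into any upper triangular matrix with the same diagonal. Hence $\langle\Sigma\rangle$ is transitive on the points of height zero. Every orbit contains such a point, so (B) holds.

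\subsection{Construction of the test.}
For $r=\ell^j$, let $T_r$ be the set of points which satisfy (i) and (ii), and which satisfy (iii) modulo $\pi^jR$. This set is invariant and contains $O$. By Lemma \ref{lemma:rules} we may test the conditions separately.

Condition (i) is regular. For its last part, a $K_0$-subspace of $K^N$ is the kernel of a $K_0$-linear map to a power of $K_0$. After scaling, this map sends $R^N$ to vectors over $R_0$. It commutes with $\pi$, so the Carry Lemma applies. Condition (ii) is testable row by row, since after \eqref{eqn:twist} it reads $\widetilde A_i=u_i$.

Each equation in (iii) has the form $y=a\otimes b$ for three separate coordinates $a,b,y$ of $X$. The matrices $b$ and $y$ are over $R$. The matrix $a$ is over a ring $R'\subseteq R$ with base $\pi'=\varepsilon\pi$, where $\varepsilon\in R^\times$. Let $[a]_i$ denote truncation in the base $\pi'$. At time $s\in[0,r]$, put $i=\lfloor\log_\ell\max(s,1)\rfloor$ and replace $b$ and $y$ by
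$$b_i=\pi^ib,\qquad y_i=\varepsilon^{-i}\bigl(y-[a]_i\otimes b\bigr).$$
This recoding is injective and is the identity when $i=0$. For $i\geq1$, the matrix $b_i$ ranges over $\pi^i$ times the unitriangular matrices, and $y_i$ ranges independently over all strictly upper triangular matrices. So the records form a regular set.

For a generator $g$, the Carry Lemma gives
$$[a]_i\cdot g=[a\cdot g]_i+(\pi')^ic,\qquad[a]_{i+1}=[a]_i+(\pi')^ic',$$
where $c$ and $c'$ take finitely many values and are regular functions of $(a,i)$. The action of $g$ and the passage from $i$ to $i+1$ are then, respectively,
\begin{align*}
(a,b_i,y_i)&\longmapsto\bigl(a\cdot g,\ b_i\cdot g,\ y_i\cdot g+c\otimes(b_i\cdot g)\bigr),\\
(a,b_i,y_i)&\longmapsto\bigl(a,\ \pi b_i,\ \varepsilon^{-1}(y_i-c'\otimes b_i)\bigr).
\end{align*}
For fixed $c$ and $c'$, these maps are $R'$-linear on $a$ and $R$-linear on $(b_i,y_i)$. So they are regular, and we have a deformation. At its end, the congruence $y\equiv a\otimes b\pmod{\pi^j}$ has become the regular condition $y_j\equiv0\pmod{\pi^j}$. Thus $T_r$ is testable.

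It remains to find the constant in (C). We measure all entries using $|\cdot|$ on $R$. On points of height zero, each element of $\Sigma$ acts by one of finitely many linear maps, and so does $\xi\mapsto\tau(\xi)g_0^{-1}$. So if $w$ has length at most $n$, then $wO$ contains a point whose entries have size at most $C_1^{n+1}$, for a constant $C_1$. If $wO\neq O$, this point violates (i), (ii) or (iii). In the first two cases it lies in no $T_r$. In the third case some matrix $y-a\otimes b$ has a nonzero entry of size at most $C_2^{n+1}$, for a constant $C_2$. Nonzero elements of $\pi^jR$ have size at least $2^j$, so (C) holds with any positive integer $C>\log_2C_2$.

Proposition \ref{prop:criterion} now follows from Proposition \ref{prop:search}. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We may pass freely to subgroups of finite index. For standard facts about solvable algebraic groups, see \cite{Borel}.

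\subsection{Number fields.}
By restriction of scalars we may assume that $G\le GL_n(\Q)$, and we take $K_0=\Q$. After passing to finite index, the Zariski closure of $G$ is connected and solvable, $G$ is triangular over a number field $K$, and its diagonal image is torsion-free. Let $h:G\to\Z^k$ be the abelianization modulo torsion. Then $N=\ker h$ is unipotent. If $k=0$, then $G$ is torsion-free nilpotent with finite abelianization, and so is trivial. Assume $k\ge1$.

Enlarge the given representation by the block $\kappa(g)=\left(\begin{smallmatrix}1&h(g)\\0&I_k\end{smallmatrix}\right)$, and call the result $\rho_0$. Let $\bG$ and $\bN$ be the Zariski closures of $G$ and $N$ in this representation. The group $\bG$ is still connected, being an extension of the previous closure by a vector group. We claim that
\begin{equation}\label{eqn:unipotent}
\text{every unipotent }x\in\bG\text{ with }\kappa(x)=1\text{ lies in }\bN.
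\end{equation}
Indeed, $\bG/\bN$ is commutative, so it is the product of a torus and a vector group $V$. The image of $G/N\cong\Z^k$ is dense in $V$, so $\dim V\le k$. Since $\kappa$ maps $V$ onto a vector group of dimension $k$, it is injective on $V$, and the claim follows.

Let $\fn$ be the Lie algebra of $\bN$ over $\Q$. We use the following fact about any subgroup $N$ of $U_n(\Q)$: the set $\log N$ spans $\fn$, and it contains a fixed positive integer multiple of its additive span. See \cite[Chapter 6]{Segal}, and also \cite[Section 4]{EH}. Thus $\log N$ contains an additive group $\Omega$ which spans $\fn$ and is invariant under conjugation by $G$.

Choose an integer $a\geq2$ such that $R_0=\Z[1/a]$ contains the entries of $\rho_0(G)$ and the coefficients of the truncated logarithm series. Require also that every element of $\fn$ with entries in $R_0$ lies in $\Omega\otimes R_0$. Let $R$ be the integral closure of $R_0$ in $K$. The characters of $\bG$ are monomials in the diagonal entries, so on $G$ they factor through $h$ and take values in $R^\times$. A nontrivial character has infinite image on $G$, because $\bG$ is connected.

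The Zariski closure does not detect which denominators occur in $N$, so we add one representation for each prime $p\mid a$. Choose a place $v$ of $K$ over $p$, with valuation ring $\OO_v\subset K$. Put $R_v=R\cap\OO_v$ and $\Omega_v=\Omega\otimes\OO_v\subseteq\fn\otimes K$. Let $\fd$ be the largest $K$-subspace of $\Omega_v$. It is invariant under $G$, and hence under $\bG$, so it is the Lie algebra of a normal unipotent subgroup $\mathbf D$.

The eigenvalues of elements of $G$ on $(\fn\otimes K)/\fd$ lie in $K$, and they are units of $\OO_v$. Otherwise, the translates of an eigenvector in $\Omega_v/\fd$ would generate a whole $K$-line over $\OO_v$, contradicting the choice of $\fd$. Since $\bG/\bN$ is commutative, all weights of the adjoint representation of $\bG/\mathbf D$ therefore send $G$ into $\OO_v^\times$.

Take a faithful representation of $\bG/\mathbf D$ over $K$, and decompose it under a split maximal torus, whose characters we identify with those of $\bG$. Call two weights equivalent if their quotient sends $G$ into $\OO_v^\times$. The sum of the weight spaces in an equivalence class is preserved by the Lie algebra, so it is a subrepresentation. Twist each of these summands by the inverse of one of its weights. The result is a representation $\rho_v$ of $\bG$, triangular over $K$, whose diagonal entries on $G$ lie in $R_v^\times$. The kernel of its differential on $\fn\otimes K$ is $\fd$.

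By Lemma \ref{lemma:adapt}, we may conjugate $\rho_0$ and the $\rho_v$ to adapted representations over $R$ and the $R_v$. We apply Proposition \ref{prop:criterion} to these representations together with $\kappa$ over $\Z$. Let $\eta_v$ be the unit of $R_v$ described in Section \ref{sec:DL}, and take $\ell$ large and prime to $a$. Then $\pi=\ell/a$, $\ell\eta_v$ and $\ell$ are bases for $R$, $R_v$ and $\Z$ respectively, and they differ by units of $R$. Define $W$ by the condition $u_\kappa=\left(\begin{smallmatrix}1&m\\0&I_k\end{smallmatrix}\right)$. This is invariant, and it is regular because both sides are encoded in base $\ell$. Let $\mu$ be a sufficiently divisible positive integer.

Suppose that $u$ satisfies the conditions in Proposition \ref{prop:criterion}. It is invertible and lies in the Zariski closure, so it is the image of an element $x\in\bG$. It lies in the $\Q$-span, so $x$ is rational in the original basis. By \eqref{eqn:unipotent}, $x\in\bN$, and we put $y=\log x\in\fn$.

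The congruence for $\rho_0$ forces $x$ to have entries in $R\cap\Q=R_0$. Hence $y\in\Omega\otimes R_0$. The congruence for $\rho_v$ makes $d\rho_v(y)=\log\rho_v(x)$ as small as we wish at $v$, and so the same holds for $y$ modulo $\fd$. As $\Omega_v/\fd$ contains a $v$-adic neighborhood of zero, we get $y\in\Omega_v$. Since $\OO_v$ is faithfully flat over $\Z_{(p)}$, this gives $y\in\Omega\otimes\Z_{(p)}$. Thus $y$ lies in every localization of $\Omega$, so $y\in\Omega$ and $x\in N$. This proves (a).

\subsection{Function fields.}
Put $R_0=\OO_S$, with fraction field $K_0$. Choose a finite extension $K$ over which the identity component $\bG^0$ is triangular, and let $R$ be the integral closure of $R_0$ in $K$. Fix a nonzero prime ideal $\mathfrak p$ of $R_0$, and replace $G$ by its finite index subgroup
$$\{x\in\bG^0\cap GL_n(R_0):x\equiv1\pmod{\mathfrak p}\}.$$
The eigenvalues of its elements are units of $R$ congruent to $1$ modulo a prime over $\mathfrak p$. They generate a torsion-free group, since roots of unity inject into the residue field. Let $h$ be the map onto the diagonal image $\Z^k$. If $k=0$, then $G$ is a finitely generated unipotent group in positive characteristic, and so is finite. Otherwise $R$ has a unit of infinite order, so it is defined by at least two places and has a unit $\eta$ as in Section \ref{sec:DL}.

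Lemma \ref{lemma:adapt} conjugates $G$ to an adapted representation $\rho$ over $R$. Choose $\pi\in R_0$ with a pole of large order at every place of $S$, and let $W=\Z^k\times U_n(R)$. Choose $\mu\neq0$ so that every $u\equiv1\pmod{\mu R}$ conjugates back to a matrix $x\equiv1\pmod{\mathfrak pR}$. If $u$ is also unitriangular and lies in the $K_0$-span and the Zariski closure of $\rho(G)$, then $x$ is a unipotent element of $\bG^0$ with entries in $K_0$. Since $\mathfrak pR\cap K_0=\mathfrak p$, it lies in $G$, and hence in $\ker h$. Proposition \ref{prop:criterion} proves (b).

\subsection{Metabelian groups.}
Let $M=G'$. This is a finitely generated module over $A=\Z[G/M]/\operatorname{Ann}(M)$, a finitely generated ring of dimension at most one. Let $T$ be the subgroup of elements of finite order in $M$, and choose $e\geq2$ with $eT=0$. Then $eM\cap T=0$. The algebra $A\otimes\Q$ is finite dimensional, so $M/T$ has finite rank and $M/(T+eM)$ is finite.

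We first split off $T$, using a familiar near-complement argument; compare \cite{LR}. Consider the finitely many minimal primes $\mathfrak p$ of $A/eA$ with infinite quotient ring. The group $G/M$ has infinite image in each of these quotients, since that image generates the quotient over a finite field. So there is an element $g\in G$ with $g-1$ outside all these primes. Then $A/(e,g-1)$ is finite, and $g-1$ has finite kernel and cokernel on $\overline M=M/eM$.

In $G/eM$, the coset $g\overline M$ is invariant under conjugation and is a finite union of $\overline M$-conjugacy classes. Hence the centralizer of $g$ in $G/eM$ maps onto a finite index subgroup of $G/M$, and the kernel of this map is finite. Choose a torsion-free subgroup of finite index in the centralizer, and let $H$ be its preimage in $G$. Then $H\cap M=eM$, so $TH=T\rtimes H$ has finite index in $G$.

The group $H$ is finitely generated, torsion-free, solvable and of finite Pr\"ufer rank. Every such group embeds in some $GL_n(\Q)$; see \cite[Section 5.1]{LR}. So $H$ is graph automatic by (a).

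Apply Noether normalization to $A/pA$ for each prime $p\mid e$, and combine the results by the Chinese remainder theorem. Since the product of these primes is nilpotent in $A/eA$, this makes $A/eA$ a finitely generated module over a polynomial ring $\Z_e[\pi]$. Thus $T$ is the cokernel of a matrix over $\Z_e[\pi]$, and each element of $H$ acts on $T$ by a map which lifts to a matrix. By the Carry Lemma, $T$ can be identified with a regular language on which addition and these maps are regular.

Represent an element $g_1x$ of $T\rtimes H$, with $g_1\in H$ and $x\in T$, by the convolution of the normal forms of $g_1$ and $x$. Right multiplication by a fixed $s\in H$ sends $(g_1,x)$ to $(g_1s,s^{-1}xs)$. Right multiplication by a fixed $x'\in T$ sends it to $(g_1,x+x')$. Both maps are regular. This proves (c) and completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
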